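\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ep}{\epsilon}
\newcommand{\lx}[2]{x_{#1}^{(#2)}}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\lead}{lead}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
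\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Invariant theory of the quantum geometric $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum geometric $R$-matrices generate an action of the symmetric group $S_m$ on the skew field of a quantum torus in $mn$ variables. Inoue, Lam, and Pylyavskyy, who introduced this action, constructed several families of invariants, the simplest being the quantum loop elementary symmetric functions.

In this paper, we determine all of the invariants. We construct new toric coordinates in which $S_m$ permutes $m$ central variables and fixes the others. It follows that Noether's problem for this action has a positive answer: the skew field of invariants is isomorphic to the original skew field. We then prove that the ordered monomials in the quantum loop elementary symmetric functions form a basis of the ring of polynomial invariants. Both results hold over every field and for every nonzero value of the quantum parameter, including roots of unity.
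\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The geometric $R$-matrix and its quantization}

A generic monic polynomial of degree $m$ has $m!$ factorizations into monic linear factors. The symmetric group permutes them, and the coefficients of the polynomial generate the invariants. A similar picture holds for difference operators with $n$-periodic coefficients. A first order factor is now given by $n$ numbers, and when two adjacent factors are exchanged, their entries are transformed by a birational map called the \defn{geometric $R$-matrix}~\cite{Yam,KNY}. One obtains a birational action of $S_m$ on the space of $m\times n$ matrices $(x_{j,i})$. The coefficients of the product are invariant polynomials $E_k^{(r)}$, known as the \defn{loop elementary symmetric functions}~\cite{LPwhirl}.

Inoue, Lam, and Pylyavskyy~\cite{ILP} quantized this action. In their setting the $x_{j,i}$ commute up to powers of a parameter $\ep$. They generate a quantum polynomial ring $\cP$, whose skew field of fractions we call $\cQ$. The \defn{quantum geometric $R$-matrices} $R_1,\ldots,R_{m-1}$ are automorphisms of $\cQ$ which satisfy the Coxeter relations of $S_m$. The basic problems of invariant theory take the following form for this action.
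\begin{enumerate}
\item Find generators for the skew field $\cQ^{S_m}$ and for the ring $\cP\cap\cQ^{S_m}$ of polynomial invariants.
\item (Noether's problem) Decide whether $\cQ^{S_m}$ is again the skew field of a quantum torus.
\end{enumerate}
The maps $R_j$ do not preserve $\cP$, so the usual method of averaging over the group is not available.

\subsection{Previous results}

In the commutative case over $\CC$, Lam and Pylyavskyy proved that the $E_k^{(r)}$ generate the field of invariants~\cite[Thm.~4.1]{LPaff}. The harder statement that they generate the polynomial invariants is the \defn{fundamental theorem of loop symmetric functions}. It is stated in~\cite[Thm.~4.4]{Lam}, and a proof was given by Brubaker, Frieden, Pylyavskyy, and Scrimshaw~\cite[Thm.~6.6]{BFPS}. Two other commutative constructions are related to the second problem: the trivializations of Weyl group actions on geometric crystals studied by Berenstein and Kazhdan~\cite{BK}, and the log-canonical coordinates on periodic band matrices found by Gekhtman, Shapiro, and Vainshtein~\cite{GSV}.

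In the quantum case, with $\ep$ an indeterminate, it is shown in~\cite[\S 6]{ILP} that quantum versions of the loop elementary symmetric functions, the loop Schur functions, and the cylindric loop Schur functions are invariant. To our knowledge, it has not been determined whether these elements generate the invariants. A quantum Noether problem of a different kind, for the action of $S_m$ which permutes $m$ commuting copies of the quantum plane, was solved by Futorny and Hartwig~\cite{FH} in their proof of the quantum Gelfand--Kirillov conjecture for $\mathfrak{gl}_N$.

\subsection{New results}

We solve both problems. The ground field is arbitrary, and we allow a two-parameter family of commutation relations which contains that of~\cite{ILP} for every nonzero value of $\ep$.

The product $\pi_j$ of the variables in row $j$ is central. Our first main result (Theorem~\ref{thm:coordinates}) produces $m(n-1)$ invariants $a_{j,i}$ which obey the same relations as the corresponding $x_{j,i}$, and which together with $\pi_1,\ldots,\pi_m$ form a system of toric coordinates on $\cQ$. In these coordinates, $R_j$ is the transposition of $\pi_j$ and $\pi_{j+1}$. Therefore $\cQ^{S_m}\cong\cQ$, and we also get a new proof of the Yang--Baxter relation. The construction rests on the observation that one column of the inverse of the product of the factors depends on a certain entry of the first factor only through a central scalar. We move each factor to the front in turn, and set this entry to zero.

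Our second main result (Theorem~\ref{thm:ring}) is the quantum fundamental theorem: the ordered monomials in the $E_k^{(r)}$ form a basis of $\cP\cap\cQ^{S_m}$. It implies that the $E_k^{(r)}$ generate $\cQ^{S_m}$, that the ring they generate is a flat deformation of the ring of loop symmetric functions, and that this ring contains the quantum loop Schur functions and their cylindric analogues. For the proof we specialize to a finite field, where the quantum parameter is a root of unity. There the norm of a quantum invariant is an invariant of the commutative $R$-matrix, and it remembers the leading monomial. Passing to positive characteristic in order to obtain a large center is a well-known device (see, e.g.,~\cite{BelKon}), and Lemma~\ref{lem:frobenius} is modeled on the quantum Frobenius map of Fock and Goncharov~\cite{FG}.

\subsection{Outline of paper}

In \S\ref{sec:background}, we define the algebras and construct the maps $R_j$ for all values of the parameters. The skew field of invariants is treated in \S\ref{sec:field}, and the ring of polynomial invariants in \S\ref{sec:ring}. In \S\ref{sec:final}, we record two further consequences of the proofs.

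\subsection*{Notation}
Throughout, $m\geq 1$ and $n\geq 3$ are integers, $\kk$ is a field, and $[m]=\{1,\ldots,m\}$. Column indices and colors are read modulo $n$. All subalgebras and skew subfields contain $\kk$, and all homomorphisms between them are $\kk$-linear. Two elements $f,g$ \defn{quasi-commute} if $fg=\lambda gf$ for some $\lambda\in\kk^\times$.

\section{Background on the quantum geometric \texorpdfstring{$R$}{R}-matrix}
\label{sec:background}

\subsection{The quantum polynomial ring}
\label{sec:algebra}

Fix $\omega,\mu\in\kk^\times$. Consider variables $x_{j,i}$ with $j\in[m]$ and $i\in\ZZ/n\ZZ$, and let $\xx_j=(x_{j,1},\ldots,x_{j,n})$ be the $j$th row. The \defn{color} of $x_{j,i}$ is $i+j-1$, and $\lx{j}{s}$ denotes the variable of color $s$ in row $j$.

\begin{dfn}
Let $\cP$ be the $\kk$-algebra generated by the $x_{j,i}$, subject to the relations
\begin{equation}
\label{eq:relations}
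\begin{aligned}
\lx{j}{s}\lx{j'}{s} &= \omega^{-1}\,\lx{j'}{s}\lx{j}{s} && \text{if } j<j',\\
\lx{j}{s}\lx{j'}{s+1} &= \mu\omega\,\lx{j'}{s+1}\lx{j}{s} && \text{if } j<j',\\
\lx{j}{s}\lx{j'}{s+1} &= \mu\,\lx{j'}{s+1}\lx{j}{s} && \text{if } j\geq j',
\end{aligned}
\end{equation}
and the requirement that two variables commute if their colors are neither equal nor adjacent. Let $\cQ=\Frac(\cP)$.
\end{dfn}

The setting of~\cite{ILP} is $\kk=\QQ(\ep)$, $\omega=\ep^2$, $\mu=\ep^{-1}$, and the commutative case is $\omega=\mu=1$. The algebra $\cP$ is a domain with a basis of ordered monomials $x^\beta$, where $\beta$ runs over the $m\times n$ matrices of nonnegative integers. It is graded by $\ZZ^n$, the degree of a monomial being the number of its letters of each color. Since $\cP$ has polynomial growth, each of its subalgebras is an Ore domain~\cite[Ch.~4]{KL}.

Order the exponents lexicographically, reading the rows from first to last. For $F\in\cP\setminus\{0\}$, let $\lead(F)$ be the largest exponent which occurs in $F$. Then $\lead(FG)=\lead(F)+\lead(G)$, so $\lead$ extends to a group homomorphism $\cQ^\times\to\ZZ^{mn}$. By clearing denominators, one sees that elements of $\cQ^\times$ with distinct leading exponents are linearly independent over $\kk$. The same remarks apply if the rows are read in another order.

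Set $\pi_j=x_{j,1}x_{j,2}\cdots x_{j,n}$. When $\lx{j'}{s}$ is moved from the right of $\pi_j$ to its left, the letters of colors $s-1,s,s+1$ contribute the factors
\[
(\mu\omega,\ \omega^{-1},\ \mu^{-1}),\qquad (\mu,\ 1,\ \mu^{-1}),\qquad\text{or}\qquad (\mu,\ \omega,\ \mu^{-1}\omega^{-1}),
\]
according as $j<j'$, $j=j'$, or $j>j'$. Hence $\pi_j$ is central. In particular, it is unchanged by a cyclic rotation of its letters.

\subsection{Two adjacent rows}
\label{sec:two rows}

Because we need arbitrary parameters, we give a direct construction of the $R$-matrix. Fix $j\in[m-1]$, and abbreviate
\[
p_i=x_{j,i},\qquad q_i=x_{j+1,i},\qquad \pi_p=\pi_j,\qquad \pi_q=\pi_{j+1}.
\]
The variables $p_i$ and $q_{i-1}$ have the same color. Let $\cA_j\subset\cP$ be the subalgebra generated by the elements
\[
u_i=p_i+q_{i-1},\qquad y_i=p_iq_i\qquad(i\in\ZZ/n\ZZ)
\]
and the variables outside rows $j$ and $j+1$. Let $\cE_j=\Frac(\cA_j)$. Call a matrix $\beta$ of nonnegative integers \defn{$j$-dominant} if $\beta_{j,i}\geq\beta_{j+1,i}$ for all $i$.

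\begin{lemma}
\label{lem:basis two rows}
The ordered monomials in the above generators form a basis of $\cA_j$. The leading exponents of the nonzero elements of $\cA_j$ are exactly the $j$-dominant matrices.
\end{lemma}

\begin{proof}
A variable outside rows $j$ and $j+1$ quasi-commutes with $u_l$, because the two terms of $u_l$ have the same color. Next, let $z$ be $p_l$ or $q_{l-1}$, and use~\eqref{eq:relations} to write $y_iz=\mu^a\omega^b zy_i$. The exponent $a$ depends only on the colors. For both choices of $z$, the exponent $b$ is $-1$ if $l=i$, is $1$ if $l=i+1$, and is $0$ otherwise. So $y_i$ quasi-commutes with $u_l$. Finally, $u_i$ commutes with $u_l$ unless $l=i\pm1$, and
\[
u_iu_{i+1}=\mu\,u_{i+1}u_i+(1-\omega^{-1})\,y_i.
\]
Thus, exchanging two adjacent letters of a word in the generators multiplies it by a nonzero scalar, modulo words with fewer $u$'s. By induction, the ordered monomials span $\cA_j$. The leading monomials of $u_i$ and $y_i$ are $p_i$ and $p_iq_i$, so $\lead$ is a bijection from the ordered monomials to the $j$-dominant matrices. Both assertions follow.
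\end{proof}

For $a\leq b+1$, define
\[
h(a,b)=\sum_{c=a-1}^{b} (q_{a-1}q_a\cdots q_{c-1})(p_{c+1}p_{c+2}\cdots p_b).
\]
Then $h(a,a-1)=1$, $h(a,a)=u_a$, and
\begin{equation}
\label{eq:continuant}
h(a,b)=h(a,b-1)\,u_b-h(a,b-2)\,y_{b-1}\qquad(b>a),
\end{equation}
so $h(a,b)\in\cA_j$. Set
\[
\kappa_i=h(i+1,i+n-1),\qquad b_i=q_i\,h(i+2,i+n-1)\,p_i.
\]
In each term of $h(i+2,i+n-1)$, the first letter $z$ satisfies $q_iz=\mu zq_i$, and the remaining letters commute with $q_i$. Therefore $b_i=\omega^{-1}h(i+2,i+n-1)\,y_i$ lies in $\cA_j$. Separating off the terms which use only one row, we find
\begin{equation}
\label{eq:key}
\kappa_i\,p_i=\pi_p+b_i,\qquad q_i\,\kappa_{i+1}=\pi_q+b_i,\qquad h(i+1,i+n)=\pi_p+\pi_q+b_i.
\end{equation}

\begin{prop}
\label{prop:R}
We have $\cQ=\cE_j\oplus\cE_j\pi_q$, and there is a unique nontrivial automorphism $R_j$ of $\cQ$ which fixes $\cE_j$ pointwise. It exchanges $\pi_p$ and $\pi_q$, its set of fixed points is $\cE_j$, and
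\begin{equation}
\label{eq:R}
R_j(p_i)=\kappa_i^{-1}q_i\kappa_{i+1}=p_i+\kappa_i^{-1}(\pi_q-\pi_p),\qquad R_j(q_i)=\kappa_i\,p_i\,\kappa_{i+1}^{-1}.
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{eq:key}, $\pi_p+\pi_q\in\cA_j$. Also $\pi_p\pi_q$ is a scalar multiple of $y_1\cdots y_n$. So the coefficients of $f(T)=(T-\pi_p)(T-\pi_q)$ are central elements of $\cA_j$. It follows that $\cE_j+\cE_j\pi_q$ is a subring of $\cQ$. Being finite-dimensional over $\cE_j$, it is a skew field. It contains every $p_i$ and $q_i$ by~\eqref{eq:key}, so it equals $\cQ$.

Suppose that $\pi_q\in\cE_j$, so that $c\pi_q\in\cA_j$ for some nonzero $c\in\cA_j$. Since $f(\pi_q)=0$, we get $c\pi_q^r\in\cA_j$ for all $r\geq0$. But $\lead(c\pi_q^r)$ is not $j$-dominant for large $r$, contradicting Lemma~\ref{lem:basis two rows}.

Thus $\cQ\cong\cE_j[T]/(f)$, with $T$ central and mapping to $\pi_q$. The substitution $T\mapsto(\pi_p+\pi_q)-T$ defines $R_j$. It is unique because $\pi_p$ and $\pi_q$ are the only roots of $f$ in $\cQ$. It fixes $e+e'\pi_q$ (where $e,e'\in\cE_j$) if and only if $e'=0$. The formulas~\eqref{eq:R} are obtained by applying $R_j$ to~\eqref{eq:key}.
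\end{proof}

We call $R_j$ the \defn{quantum geometric $R$-matrix}. The automorphism of the same name in~\cite{ILP} is nontrivial, and fixes the $u_i$, the $y_i$, and the other rows~\cite[\S\S 5--6]{ILP}, so it agrees with ours by uniqueness.

\subsection{Quantum loop symmetric functions and whirls}

\begin{dfn}
For $k\in[m]$ and $r\in\ZZ/n\ZZ$, the \defn{quantum loop elementary symmetric function} $E_k^{(r)}$ is
\[
E_k^{(r)}=\sum_{1\leq j_1<\cdots<j_k\leq m}\lx{j_1}{r}\lx{j_2}{r+1}\cdots\lx{j_k}{r+k-1}.
\]
Let $\LSym\subseteq\cP$ be the subalgebra generated by these $mn$ elements.
\end{dfn}

Grouping the terms according to their letters outside rows $j$ and $j+1$ shows that $E_k^{(r)}\in\cA_j$. So $\LSym$ is fixed by every $R_j$.

Let $t$ be a central indeterminate. For a row $\zz=(z_1,\ldots,z_n)$ of elements of $\cQ$, the \defn{whirl} $W(\zz)$ is the $n\times n$ matrix with diagonal entries $z_1,\ldots,z_n$, with $-1$ in the positions $(i+1,i)$ for $i\in[n-1]$, with $-t$ in position $(1,n)$, and with zeros elsewhere. Up to signs, this is the matrix used in~\cite{LPwhirl}. Define a second matrix $W^\sharp(\zz)$ by
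\[
W^\sharp(\zz)_{i,l}=\begin{cases}
(z_{i+1}\cdots z_n)(z_1\cdots z_{l-1}) & \text{if } i\geq l,\\
t\,z_{i+1}\cdots z_{l-1} & \text{if } i<l.
\end{cases}
\]
For example, when $n=3$,
\[
W(\zz)=\begin{pmatrix} z_1&0&-t\\ -1&z_2&0\\ 0&-1&z_3\end{pmatrix},\qquad
W^\sharp(\zz)=\begin{pmatrix} z_2z_3&t&tz_2\\ z_3&z_3z_1&t\\ 1&z_1&z_1z_2\end{pmatrix}.
\]
For every row that we use, the product $\pi(\zz)=z_1\cdots z_n$ is central (possibly zero) and unchanged by cyclic rotation. Multiplying out then gives
\begin{equation}
\label{eq:adjugate}
W(\zz)\,W^\sharp(\zz)=(\pi(\zz)-t)\,I.
\end{equation}
In particular, over the skew field $\cQ(t)$ we have
\begin{equation}
\label{eq:adjugate pair}
W^\sharp(\zz')\,W^\sharp(\zz)=(\pi(\zz)-t)(\pi(\zz')-t)\,\bigl(W(\zz)W(\zz')\bigr)^{-1}.
\end{equation}
Up to signs and powers of $t$, the nonzero entries of $W(\xx_j)W(\xx_{j+1})$ are the $y_i$, the $u_i$, and $1$. So this matrix is fixed by $R_j$.

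\section{The skew field of invariants}
\label{sec:field}

\subsection{Invariant coordinates}

Let $\cQ_0\subset\cQ$ be the skew field generated by the $x_{j,i}$ with $i\neq1$. Trading $x_{j,1}$ for $\pi_j$ is an invertible monomial change of variables, so
\[
\cQ=\cQ_0(\pi_1,\ldots,\pi_m)
\]
is the skew field of rational functions in $m$ central indeterminates over $\cQ_0$. The maps $R_j$ do not preserve $\cQ_0$. We show that they fix another copy of it.

\begin{thm}
\label{thm:coordinates}
There is an automorphism $\Theta$ of $\cQ$ which permutes $\pi_1,\ldots,\pi_m$, such that the elements
\[
a_{j,i}=\Theta(x_{j,i})\qquad(j\in[m],\ 2\leq i\leq n)
\]
are fixed by $R_1,\ldots,R_{m-1}$. Consequently:
\begin{enumerate}
\item the $R_j$ generate a group isomorphic to $S_m$;
\item $\cQ^{S_m}=\cK(e_1,\ldots,e_m)$, where $\cK=\Theta(\cQ_0)$ and $e_k$ is the $k$th elementary symmetric polynomial in $\pi_1,\ldots,\pi_m$;
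\item $\cQ^{S_m}$ is isomorphic to $\cQ$.
\end{enumerate}
\end{thm}

\begin{ex}
Let $m=2$ and $n=3$, and use the notation of \S\ref{sec:two rows}. The construction below gives
\[
a_{1,2}=u_2,\qquad a_{1,3}=u_3-u_2^{-1}y_2,\qquad a_{2,2}=a_{1,2}^{-1}\,y_2,\qquad a_{2,3}=a_{1,3}^{-1}\,y_3.
\]
These are visibly invariant. Although $u_2$ and $u_3$ do not quasi-commute when $\omega\neq1$, the relation $y_2u_2=(\mu\omega)^{-1}u_2y_2$ gives
\[
a_{1,2}\,a_{1,3}=u_2u_3-y_2=\mu u_3u_2-\omega^{-1}y_2=\mu\,a_{1,3}\,a_{1,2},
\]
which is the relation between $x_{1,2}$ and $x_{1,3}$.
\end{ex}

The proof needs two lemmas. For a row $\zz$, write $\zz^\circ=(0,z_2,\ldots,z_n)$ for its \defn{truncation}.

\subsection{Moving a row past a truncated row}

\begin{lemma}
\label{lem:degenerate}
For each $j\in[m-1]$ there is an endomorphism $R_j^\circ$ of $\cQ$ which fixes the variables outside rows $j$ and $j+1$, exchanges $\pi_j$ and $\pi_{j+1}$, and satisfies
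\[
W(\xx_j^\circ)\,W(\xx_{j+1})=W(\zz_j)\,W(\zz_{j+1}^\circ),\qquad\text{where }\zz_l=R_j^\circ(\xx_l).
\]
\end{lemma}

\begin{proof}
We use the notation of \S\ref{sec:two rows}. Let $\cQ'$ be the skew field generated by all the variables except $p_1$, so that $\cQ=\cQ'(\pi_p)\subset\cQ'((\pi_p))$. Setting $\pi_p=0$ is a ring homomorphism
\[
\cQ\cap\cQ'[[\pi_p]]\to\cQ',\qquad F\mapsto\overline{F}.
\]
On $\cP$, it sets $p_1$ to zero. Each $\overline{\kappa_i}$ is nonzero, because $\kappa_i$ contains the monomial $q_i\cdots q_{i+n-2}$. By~\eqref{eq:R}, we may therefore define
\[
p_i'=\overline{R_j(p_i)},\qquad q_i'=\overline{R_j(q_i)}.
\]
Here $q_1'=0$, and the other $p_i',q_i'$ are nonzero. Since both $R_j$ and the bar are homomorphisms, these elements and the variables in the other rows satisfy the defining relations of $\cP$. For the same reason, $p_1'\cdots p_n'=\pi_q$, and
\begin{equation}
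\label{eq:degenerate product}
W(0,p_2,\ldots,p_n)\,W(q_1,\ldots,q_n)=W(p_1',\ldots,p_n')\,W(0,q_2',\ldots,q_n').
\end{equation}

The algebra of Laurent polynomials in the $x_{l,i}$ is the quantum torus on $\pi_q$ and the variables other than $q_1$. Map it to $\cQ$ by
\[
p_i\mapsto p_i',\qquad q_i\mapsto q_i'\quad(i\neq1),\qquad \pi_q\mapsto\pi_p,
\]
and by the identity on the other rows. To see that this homomorphism is injective, use a lexicographic order in which row $j+1$ is read first. Up to scalars, the leading monomial of $\overline{\kappa_i}$ is then $\pi_qq_{i-1}^{-1}$, so those of $p_i'$ and $q_i'$ are $q_{i-1}$ and $p_iq_iq_{i-1}^{-1}$. The leading exponents of the images of the generators are thus linearly independent, and distinct Laurent monomials have images with distinct leading exponents.

The homomorphism therefore extends to an endomorphism $R_j^\circ$ of $\cQ$. It sends $\pi_p$ to $p_1'\cdots p_n'=\pi_q$, and the required matrix identity is~\eqref{eq:degenerate product}.
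\end{proof}

\subsection{The first column of the inverse}

For rows $\zz_1,\ldots,\zz_m$, define a column vector of polynomials in $t$ by
\[
\tau(\zz_1,\ldots,\zz_m)=W^\sharp(\zz_m)\cdots W^\sharp(\zz_1)\,(1,0,\ldots,0)^T.
\]
In the commutative case, its coefficients are among the loop symmetric functions denoted by $\tau$ in~\cite{LPenergy}. The first column of $W^\sharp(\zz)$ does not involve $z_1$, so
\begin{equation}
\label{eq:forget}
\tau(\zz_1,\zz_2,\ldots,\zz_m)=\tau(\zz_1^\circ,\zz_2,\ldots,\zz_m).
\end{equation}
The next lemma uses the familiar method of reading off a factor of a matrix polynomial from a null vector (compare~\cite{Lam}).

\begin{lemma}
\label{lem:recover}
\
\begin{enumerate}
\item The coefficients of $\tau(\xx_1,\ldots,\xx_m)$, together with $\pi_1,\ldots,\pi_m$, generate the skew field $\cQ$.
\item The coefficients of $\tau(\xx_1^\circ,\ldots,\xx_m^\circ)$ generate the skew field $\cQ_0$.
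\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zz_j=\xx_j$ in the first case and $\zz_j=\xx_j^\circ$ in the second, and put $c_j=\pi(\zz_j)$, which is $\pi_j$ or $0$. Let $L$ be the skew field generated by the $c_j$ and the coefficients of $\tau=\tau(\zz_1,\ldots,\zz_m)$. We must show that $L$ contains all entries of all the $\zz_j$. By~\eqref{eq:adjugate},
\begin{equation}
\label{eq:peel}
W(\zz_m)\,\tau=(c_m-t)\,\tau(\zz_1,\ldots,\zz_{m-1}).
\end{equation}
So the value $w\in\cP^n$ of $\tau$ at $t=c_m$ satisfies $w_{i-1}=x_{m,i}w_i$ for $2\leq i\leq n$.

We claim that $w_1\neq0$. The endomorphism of $\cP$ which sets every $x_{j,1}$ to zero sends $w$ to the value of $\tau(\xx_1^\circ,\ldots,\xx_m^\circ)$ at $t=0$. At $t=0$ the matrices $W^\sharp$ are lower triangular. Hence the image of $w_1$ is the product of their $(1,1)$-entries $x_{j,2}\cdots x_{j,n}$, which is nonzero.

It follows that every $w_i$ is nonzero, and that $x_{m,i}=w_{i-1}w_i^{-1}\in L$ for $2\leq i\leq n$. The first entry of $\zz_m$ is $c_m(x_{m,2}\cdots x_{m,n})^{-1}$, so it also lies in $L$. Now~\eqref{eq:peel} shows that the coefficients of $\tau(\zz_1,\ldots,\zz_{m-1})$ lie in $L$, and we conclude by induction on $m$.
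\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coordinates}]
Write $\tau=\tau(\xx_1,\ldots,\xx_m)$. We claim that for $0\leq d\leq m$ there is an endomorphism $\Theta_d$ of $\cQ$ which permutes the $\pi_j$, such that the rows $\zz_l=\Theta_d(\xx_l)$ satisfy
\[
\tau=\tau(\zz_1^\circ,\ldots,\zz_d^\circ,\zz_{d+1},\ldots,\zz_m).
\]
For $d=0$, take the identity. For the inductive step, let $\theta$ be any endomorphism which permutes the $\pi_j$. Applying $\theta$ to the identity of Lemma~\ref{lem:degenerate}, and using~\eqref{eq:adjugate pair}, we get
\[
W^\sharp\bigl(\theta(\xx_{j+1})\bigr)\,W^\sharp\bigl(\theta(\xx_j)^\circ\bigr)=W^\sharp\bigl(\theta'(\xx_{j+1})^\circ\bigr)\,W^\sharp\bigl(\theta'(\xx_j)\bigr),\qquad\theta'=\theta\circ R_j^\circ.
\]
Moreover $\theta$ and $\theta'$ agree on the other rows. Use this for $j=d,d-1,\ldots,1$ in succession, starting from $\theta=\Theta_d$. With $\Theta_{d+1}=\Theta_d\circ R_d^\circ\circ\cdots\circ R_1^\circ$ and $\mathbf{v}_l=\Theta_{d+1}(\xx_l)$, the result is
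\[
\tau=\tau(\mathbf{v}_1,\mathbf{v}_2^\circ,\ldots,\mathbf{v}_{d+1}^\circ,\mathbf{v}_{d+2},\ldots,\mathbf{v}_m).
\]
By~\eqref{eq:forget} we may truncate $\mathbf{v}_1$ as well, which proves the claim.

Let $\Theta=\Theta_m$. Then $\tau=\Theta\bigl(\tau(\xx_1^\circ,\ldots,\xx_m^\circ)\bigr)$, so by Lemma~\ref{lem:recover}(2), the skew field $\cK=\Theta(\cQ_0)$ is generated by the coefficients of $\tau$. The image of $\Theta$ contains these coefficients and all the $\pi_j$, so $\Theta$ is surjective by Lemma~\ref{lem:recover}(1). It is injective because $\cQ$ is a skew field.

The map $R_j$ fixes $W(\xx_j)W(\xx_{j+1})$ and exchanges $\pi_j$ with $\pi_{j+1}$. By~\eqref{eq:adjugate pair} it fixes $\tau$, and hence it fixes $\cK$ pointwise. This proves the first assertion.

Applying $\Theta$ to $\cQ=\cQ_0(\pi_1,\ldots,\pi_m)$ shows that $\cQ=\cK(\pi_1,\ldots,\pi_m)$, where the $\pi_j$ are central indeterminates over $\cK$. The $R_j$ act on them as the adjacent transpositions, which gives (1). Since $\kk[\pi_1,\ldots,\pi_m]$ is free of finite rank over $\kk[e_1,\ldots,e_m]$, we have
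\[
\cQ=\cK(e_1,\ldots,e_m)\otimes_{\kk(e_1,\ldots,e_m)}\kk(\pi_1,\ldots,\pi_m).
\]
The group acts only on the second factor, which gives (2). The $e_k$ are central indeterminates over $\cK\cong\cQ_0$, so (3) follows.
\end{proof}

\section{The ring of polynomial invariants}
\label{sec:ring}

\subsection{The fundamental theorem}

Fix any total order on the $mn$ elements $E_k^{(r)}$.

\begin{thm}
\label{thm:ring}
For every field $\kk$ and all $\omega,\mu\in\kk^\times$, we have
\[
\cP\cap\cQ^{S_m}=\LSym,
\]
and the ordered monomials in the $E_k^{(r)}$ form a basis of this algebra.
\end{thm}

\begin{cor}
\label{cor:ring}
\
\begin{enumerate}
\item We have $\Frac(\LSym)=\cQ^{S_m}$. In particular, $\Frac(\LSym)$ is the skew field of a quantum torus.
\item For the grading by total degree, $\LSym$ has Hilbert series $\prod_{k=1}^m(1-T^k)^{-n}$.
\item In the setting of~\cite{ILP}, every invariant polynomial with coefficients in $\ZZ[\ep^{\pm1}]$ is a $\ZZ[\ep^{\pm1}]$-linear combination of ordered monomials in the $E_k^{(r)}$. The quantum loop Schur functions and quantum cylindric loop Schur functions of~\cite{ILP} belong to $\LSym$.
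\end{enumerate}
\end{cor}

As in the classical proof of the fundamental theorem of symmetric functions, it is enough to control the leading exponent of an invariant. This can be done one reflection at a time.

\begin{prop}
\label{prop:two rows}
For each $j\in[m-1]$, we have $\cP\cap\cE_j=\cA_j$.
\end{prop}

We prove Proposition~\ref{prop:two rows} first in the commutative case, then at roots of unity, and then in general. We fix $j$ and keep the notation of \S\ref{sec:two rows}.

\subsection{The commutative case}

Over $\CC$, the next lemma is essentially the two-row case of~\cite[Thm.~6.6]{BFPS}. We need it over finite fields, so we include a proof.

\begin{lemma}
\label{lem:commutative}
Proposition~\ref{prop:two rows} holds when $\omega=\mu=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basis two rows}, $\cA_j$ is a polynomial ring in its generators. Let $\cA'=\cA_j[\kappa_1^{-1},\ldots,\kappa_n^{-1}]$. By~\eqref{eq:key}, $\cP$ is contained in the ring $\cA'\oplus\cA'\pi_q$, so $\cP\cap\cE_j\subseteq\cA'$. It therefore suffices to show that if $f\in\cA_j$ is divisible by $\kappa_i$ in $\cP$, then it is divisible by $\kappa_i$ in $\cA_j$.

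We first check that $\kappa_i$ is irreducible in $\cA_j$. By~\eqref{eq:continuant}, it is a signed sum over the tilings of $\{i+1,\ldots,i+n-1\}$ by singletons $\{l\}$, of weight $u_l$, and pairs $\{l,l+1\}$, of weight $y_l$. It has degree one in each variable that occurs in it. So in any factorization, each of these variables occurs in exactly one factor, and two variables in different factors occur together in some monomial of $\kappa_i$. But $y_l$ never occurs together with $u_l$ or with $u_{l+1}$. Hence all of the variables lie in the same factor.

Let $\varphi$ be the map between affine spaces of dimension $mn$ given by the inclusion $\cA_j\subset\cP$. Let $\xi$ be the point at which every $q_l$ is $1$, $p_{i-1}=-1$, and all other coordinates are $0$. Only two terms of $\kappa_i$ are nonzero at $\xi$, and they cancel, so $\kappa_i(\xi)=0$. A tangent vector at $\xi$ in the kernel of $d\varphi$ is zero outside rows $j$ and $j+1$, and satisfies
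\[
dp_{l+1}+dq_l=0,\qquad dp_l+p_l(\xi)\,dq_l=0
\]
for all $l$. Thus $dp_l=p_l(\xi)\,dp_{l+1}$. Going once around the cycle gives $dp_l=\pi_p(\xi)\,dp_l=0$. So $d\varphi$ is invertible at $\xi$, and $\varphi$ induces an isomorphism between the completed local rings at $\xi$ and $\varphi(\xi)$.

It follows that $\kappa_i$ divides $f$ in the completed local ring of $\cA_j$ at $\varphi(\xi)$. By faithful flatness, it does so in the local ring itself. Thus $\kappa_i$ divides $gf$ in $\cA_j$, for some $g$ which does not vanish at $\varphi(\xi)$. Since $\kappa_i$ is prime and vanishes at $\varphi(\xi)$, it divides $f$.
\end{proof}

\subsection{Roots of unity}
\label{sec:roots}

In this subsection, suppose that $\mu=1$ and that $\omega$ has finite order $\ell$. The elements $X_{l,i}=x_{l,i}^\ell$ are central, and they generate a commutative polynomial ring $\cZ$. The monomials $x^\gamma$ with all exponents in $\{0,\ldots,\ell-1\}$ form a basis of $\cP$ over $\cZ$, and of $\cQ$ over $\Frac(\cZ)$.

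\begin{lemma}
\label{lem:frobenius}
The map $R_j$ preserves $\Frac(\cZ)$, and acts on it as the commutative geometric $R$-matrix in the variables $X_{l,i}$.
\end{lemma}

\begin{proof}
The terms of $\kappa_i$ are $v_c=(q_i\cdots q_{c-1})(p_{c+1}\cdots p_{i+n-1})$ for $i\leq c\leq i+n-1$. Since $\mu=1$, the only nontrivial relations in the two rows are $p_lq_{l-1}=\omega^{-1}q_{l-1}p_l$ and $p_lq_l=\omega q_lp_l$. So the letters of each $v_c$ commute with one another, as do those of $\pi_p$ and those of $\pi_q$. If $c<c'$, then commuting $v_c$ past $v_{c'}$ uses the first relation $c'-c$ times and the second $c'-c-1$ times. Hence $v_cv_{c'}=\omega^{-1}v_{c'}v_c$, and the $q$-binomial theorem gives
\[
\kappa_i^\ell=\sum_c v_c^\ell.
\]
Thus $\kappa_i^\ell$, $\pi_p^\ell$, and $\pi_q^\ell$ are the commutative polynomials $\kappa_i$, $\pi_p$, and $\pi_q$ evaluated at the $X$'s.

The variable $p_i$ commutes with $v_i$, and $p_iv_c=\omega v_cp_i$ for $c>i$. Comparing with~\eqref{eq:key}, we obtain $p_i\kappa_i=\pi_p+\omega b_i$. Computing $\kappa_ip_i\kappa_i$ in two ways now gives $b_i\kappa_i=\omega\kappa_ib_i$. So for every central element $z$,
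\[
\bigl(\kappa_i^{-1}(z+b_i)\bigr)^\ell=\kappa_i^{-\ell}\prod_{r=0}^{\ell-1}(z+\omega^{-r}b_i)=\kappa_i^{-\ell}\bigl(z^\ell-(-b_i)^\ell\bigr).
\]
The left-hand side is $p_i^\ell$ for $z=\pi_p$, and $R_j(p_i)^\ell$ for $z=\pi_q$. Subtracting,
\[
R_j(p_i^\ell)=p_i^\ell+\kappa_i^{-\ell}\bigl(\pi_q^\ell-\pi_p^\ell\bigr),
\]
which is the commutative formula~\eqref{eq:R} in the $X$'s. Finally, $R_j$ fixes the other rows, and it fixes $p_i^\ell q_i^\ell$, which is a scalar multiple of $y_i^\ell$. The commutative $R$-matrix does the same, so the two maps agree on all the $X_{l,i}$.
\end{proof}

\begin{lemma}
\label{lem:norm}
If $F$ is a nonzero element of $\cP\cap\cE_j$, then $\lead(F)$ is $j$-dominant.
\end{lemma}

\begin{proof}
For $G\in\cQ$, let $N(G)\in\Frac(\cZ)$ be the determinant of left multiplication by $G$ on $\cQ$. Since $R_j$ is a ring automorphism which preserves $\Frac(\cZ)$, we have $N(R_j(G))=R_j(N(G))$. So $N(F)$ is an element of $\cZ$ fixed by $R_j$. By Lemmas~\ref{lem:frobenius}, \ref{lem:commutative}, and~\ref{lem:basis two rows}, its leading exponent is $j$-dominant. It remains to show that
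\begin{equation}
\label{eq:lead norm}
\lead(N(F))=\ell^{mn}\lead(F).
\end{equation}

In the basis $(x^\gamma)$, left multiplication by $x^\beta$ is a monomial matrix. Its nonzero entry in column $\gamma$ lies in the row $\gamma'\equiv\beta+\gamma\pmod{\ell}$, and is a scalar multiple of $x^{\beta+\gamma-\gamma'}$. Expand $N(F)$ completely. A term is given by choosing an exponent $\beta_\gamma$ of $F$ for each $\gamma$, in such a way that $\gamma\mapsto\gamma'$ is a permutation. This term is a nonzero scalar multiple of the monomial with exponent $\sum_\gamma\beta_\gamma$. The largest possible sum is $\ell^{mn}\lead(F)$. It is attained by exactly one term, the one in which every $\beta_\gamma$ equals $\lead(F)$. This proves~\eqref{eq:lead norm}.
\end{proof}

\subsection{Arbitrary parameters}
\label{sec:general}

The parameter $\mu$ can be removed by a twist. Let $\chi$ be the bicharacter on $\ZZ^n$ whose value on the pair of basis vectors indexed by $(s,s')$ is $\mu^{-1}$ if $s'=s+1$, and $1$ otherwise. For homogeneous $F,G\in\cP$, set
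\[
F*G=\chi(\deg F,\deg G)\,FG.
\]
This is an associative product, and by~\eqref{eq:relations} it turns $\cP$ into the algebra with parameters $(\omega,1)$. Monomials are only rescaled, so leading exponents do not change. The generators of $\cA_j$ are homogeneous, so the subspace $\cA_j$ does not change either.

\begin{proof}[Proof of Proposition~\ref{prop:two rows}]
It suffices to show that every nonzero $F\in\cP\cap\cE_j$ has $j$-dominant leading exponent. Indeed, Lemma~\ref{lem:basis two rows} then allows us to cancel the leading term of $F$ by an element of $\cA_j$, and the lexicographic order is a well-ordering.

An element $F\in\cP$ lies in $\cE_j$ if and only if
\begin{equation}
\label{eq:ore}
cF=d\qquad\text{for some }c,d\in\cA_j\text{ with }c\neq0.
\end{equation}
This condition persists under extension of scalars, so we may assume that $\kk$ is infinite. The torus $(\kk^\times)^n$ acts on $\cP$ by rescaling the colors, and it preserves $\cA_j$. Hence $\cP\cap\cE_j$ is graded, and we may assume that $F$ is homogeneous. Taking homogeneous components in~\eqref{eq:ore}, we may assume that $c$ and $d$ are homogeneous too. Then $c*F$ is a scalar multiple of $d$, so we may assume that $\mu=1$.

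Expand $F$ in the monomial basis of $\cP$, and expand $c$ and $d$ in the basis of Lemma~\ref{lem:basis two rows}. Let $\Lambda\subseteq\kk$ be the subring generated by $\omega$, the nonzero coefficients in these expansions, and the inverses of all these elements. Since $\Lambda$ is a finitely generated ring, its quotient by a maximal ideal is a finite field. The identity~\eqref{eq:ore} holds in the quantum polynomial ring over $\Lambda$, so it descends to this finite field. The image of $c$ is nonzero, and the image of $F$ has the same leading exponent as $F$. In a finite field $\omega$ has finite order, so Lemma~\ref{lem:norm} shows that this exponent is $j$-dominant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Call a matrix \defn{dominant} if it is $j$-dominant for all $j$, that is, if its columns are weakly decreasing sequences of nonnegative integers. The leading term of $E_k^{(r)}$ is $x_{1,r}x_{2,r}\cdots x_{k,r}$. So $\lead$ is a bijection from the ordered monomials in the $E_k^{(r)}$ to the dominant matrices, and these monomials are linearly independent. They lie in $\LSym\subseteq\cP\cap\cQ^{S_m}$.

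If $F$ is a nonzero polynomial invariant, then $F\in\cA_j$ for every $j$, by Propositions~\ref{prop:R} and~\ref{prop:two rows}. So $\lead(F)$ is dominant. Subtracting a multiple of the corresponding ordered monomial leaves either zero or an invariant with a smaller leading exponent. By induction, the ordered monomials span $\cP\cap\cQ^{S_m}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ring}]
We saw in the proof of Theorem~\ref{thm:coordinates} that $\cQ^{S_m}$ is generated by $e_1,\ldots,e_m$ and the coefficients of $\tau(\xx_1,\ldots,\xx_m)$. These are polynomial invariants, so they lie in $\LSym$. Together with Theorem~\ref{thm:coordinates}(3), this proves (1). Part (2) is read off from the basis. For (3), note that the leading coefficient of each ordered monomial is a power of $\ep$, so the subtractions in the last proof take place over $\ZZ[\ep^{\pm1}]$. The final assertion holds because the functions in question are polynomial invariants~\cite[\S6]{ILP}.
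\end{proof}

\section{Final remarks}
\label{sec:final}

\subsection{The Frobenius subalgebra}

At a root of unity, Theorem~\ref{thm:ring} places a copy of the classical ring of loop symmetric functions inside the quantum one. This is not apparent from the generators, since $(E_k^{(r)})^\ell$ is not obviously a polynomial in the $\ell$th powers of the variables.

\begin{cor}
Suppose that $\omega$ has order $\ell$ and that $\mu^\ell=1$. Let $\widetilde{E}_k^{(r)}$ be the commutative loop elementary symmetric function evaluated at the central elements $x_{j,i}^\ell$. Then the $\widetilde{E}_k^{(r)}$ lie in $\LSym$, and $\LSym$ is a free module of rank $\ell^{mn}$ over the polynomial ring that they generate.
\end{cor}

\begin{proof}
If $\mu=1$, then $\widetilde{E}_k^{(r)}$ lies in every $\cA_j$, by Lemma~\ref{lem:frobenius} and Proposition~\ref{prop:two rows}. When $\mu^\ell=1$, the twist of \S\ref{sec:general} changes neither $\cA_j$ nor the monomials in the $x_{j,i}^\ell$, so the same conclusion holds. By Theorem~\ref{thm:ring}, $\widetilde{E}_k^{(r)}\in\LSym$.

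We have $\lead(\widetilde{E}_k^{(r)})=\ell\lead(E_k^{(r)})$. Consider the products of a monomial in the $\widetilde{E}_k^{(r)}$ with an ordered monomial in the $E_k^{(r)}$ whose exponents are all less than $\ell$. Each dominant matrix is the leading exponent of exactly one such product, so these products form a basis of $\LSym$.
\end{proof}

\subsection{Young subgroups}

Since Proposition~\ref{prop:two rows} concerns a single reflection, the proof of Theorem~\ref{thm:ring} applies without change to a Young subgroup $S_{m_1}\times\cdots\times S_{m_r}\subseteq S_m$. Its polynomial invariants have a basis consisting of the ordered monomials in the quantum loop elementary symmetric functions of the $r$ blocks of consecutive rows. For an arbitrary subgroup $G\subseteq S_m$, the proof of Theorem~\ref{thm:coordinates} gives
\[
\cQ^G=\cK(e_1,\ldots,e_m)\otimes_{\kk(e_1,\ldots,e_m)}\kk(\pi_1,\ldots,\pi_m)^G.
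\]
So $\cQ^G\cong\cQ$ whenever the classical Noether problem for the permutation group $G$ has a positive answer over $\kk$.

\end{document}
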